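\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\pistar}{\pi^*}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ER}{\mathsf{ER}}
\newcommand{\CER}{\mathsf{CER}}
\newcommand{\WCG}{\mathsf{WCG}}
\newcommand{\SCG}{\mathsf{SCG}}

\title{A Short Proof of Robust Graph Matching by the $k$-Core Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

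\begin{document}
\maketitle

\begin{abstract}
Ameen and Hajek studied the matching of two correlated Erd\H{o}s--R\'enyi graphs in which a constant fraction of the nodes have their edges resampled. They showed that the $k$-core estimator makes no errors and matches almost all uncorrupted nodes, and that above a sharp threshold it matches exactly the uncorrupted nodes. A short, self-contained proof of this theorem is given.

The two graphs are glued along their uncorrupted nodes. A single count shows that no subgraph of the glued graph with minimum degree $19$ can be moved by an embedding, which excludes wrong matches and corrupt nodes together. A second count bounds the number of unmatched nodes on both sides of the threshold.
\end{abstract}

\tableofcontents

\section{Introduction}

In graph matching, one observes two networks on the same population with unrelated labels, and tries to recover the correspondence from the edges alone. The task arises when de-anonymizing social networks~\cite{NS} and when comparing protein interactions across species~\cite{SXB}. In both settings some nodes may behave in a way that has nothing to do with their identity.

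Ameen and Hajek~\cite{AH} modeled this by corrupting a constant fraction of the nodes. Their main theorem concerns the weak model, in which the edges at corrupt nodes are resampled. It states that the $k$-core estimator attains the information-theoretic limits of this model when the average degree is logarithmic. Their proof has four parts: a tail bound for the degree sum of wrongly matched nodes, a degree bound for corrupt nodes, a minimum degree bound above the threshold, and an appeal to {\L}uczak's theorem on cores below it.

\paragraph{Contributions}
We prove the full theorem (Theorem~\ref{thm:main}) from two elementary union bounds.
\begin{enumerate}
\item \emph{Rigidity.} After gluing the graphs along the uncorrupted nodes, any match that is wrong or that involves a corrupt node becomes a node moved by an embedding in one random graph with independent edges. Lemma~\ref{lem:rigid} rules this out by counting edges. This replaces the first two parts.
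\item \emph{Peeling.} If the core misses $t$ nodes, then some $t$ nodes send few edges to the rest of the graph. Lemma~\ref{lem:core} rules this out with one binomial estimate. This replaces the last two parts.
\end{enumerate}
Section~\ref{sec:proofs} contains the whole proof and uses no outside result on matchings or cores. The argument also covers the critical case and bounds the number of unmatched nodes by a power of $n$. The appendices, which Theorem~\ref{thm:main} does not use, give short proofs of the matching converse and of the achievability results of~\cite{AH} for the strong model.

\subsection{Related work}

The correlated Erd\H{o}s--R\'enyi model is due to Pedarsani and Grossglauser~\cite{PG}, and its recovery thresholds are studied in~\cite{CK,CKMP,WXY}. Graphs that are correlated only on a subset of the nodes are also considered in~\cite{HSY}.

Cullina, Kiyavash, Mittal and Poor~\cite{CKMP} introduced the $k$-core estimator. To show that it makes no errors, they pass to weak $k$-core matchings and maximal matchings, and bound a generating function using a decomposition into cycles and paths. Gaudio, R\'acz and Sridhar~\cite{GRS} and R\'acz and Sridhar~\cite{RS} instead split the dependent sum by a three-coloring and apply a Chernoff bound. This is the simplest earlier proof known to us, and it is the one adapted in~\cite{AH}. We keep from~\cite{CKMP} the union bound over the wrongly matched nodes, and our greedy choice of edges does the job of the three-coloring.

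Vassaux~\cite{V} recently reduced alignment to the self-overlap of the union of the two graphs. Our passage to a single graph is a version of that idea. The guarantee in~\cite{V} permits $o(n)$ errors, so it does not give the theorem considered here. Counting self-embeddings of a random graph is classical; see the work on asymmetry~\cite{ER63} and on edge-disjoint isomorphic subgraphs~\cite{LLS}.

The size of the core is bounded in~\cite{AH,RS,AH2} by the theorem or the method of {\L}uczak~\cite{L}. A union bound over sets with few incident edges is a standard tool, used for example in~\cite{AH2} to count nodes of low degree. We apply it directly to the nodes deleted in forming the core.

\section{Preliminaries}

\paragraph{Notation}
Write $[n]=\{1,\dots,n\}$, and let $G\{i,j\}$ be the indicator that $\{i,j\}$ is an edge of $G$. The Erd\H{o}s--R\'enyi distribution is $\ER(n,p)$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. The parameters $s\in(0,1]$ and $\gamma,\lambda\in[0,1]$ are fixed, and $p\in(0,1)$. The models and objectives below are those of~\cite{AH}; as there, $\lambda\gamma n$ and $(1-\lambda)\gamma n$ are taken to be integers.

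\subsection{Correlated graphs and corruption models}

\begin{definition}[$\CER$ model]
Draw a parent graph $G\sim\ER(n,p)$. Form $G_1$ and $G_2$ by keeping each edge of $G$ with probability $s$, independently for the two graphs. Then relabel $G_2$ by an independent uniform permutation $\pistar$.
\end{definition}

\begin{definition}[$\WCG$ and $\SCG$ models]
Start from the $\CER$ model, and choose node sets $\B_1$ in $G_1$ and $\B_2$ in $G_2$, of sizes $\lambda\gamma n$ and $(1-\lambda)\gamma n$. For $r=1,2$, the graph $\tG_r$ is obtained from $G_r$ by overwriting every node pair that meets $\B_r$.
\begin{itemize}
\item In the weak model $\WCG$, the sets are uniform, the new entries are $\mathsf{Bern}(ps)$, and all these choices are independent of one another and of $(G_1,G_2,\pistar)$.
\item In the strong model $\SCG$, an adversary who sees the graphs chooses the sets and the new entries.
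\end{itemize}
\end{definition}

\subsection{Matchings and estimators}

A \emph{matching} is an injection $\mu$ from a set $\dom(\mu)\subseteq[n]$ into $[n]$. An \emph{estimator} computes a matching from $(\tG_1,\tG_2)$. The \emph{intersection graph} $H_1\wedge_\mu H_2$ has node set $\dom(\mu)$. Its edges are the edges $\{i,j\}$ of $H_1$ for which $\{\mu(i),\mu(j)\}$ is an edge of $H_2$.

Call $\mu$ a \emph{$k$-core matching} if every node of $\tG_1\wedge_\mu\tG_2$ has degree at least $k$. The \emph{$k$-core estimator} returns a $k$-core matching $\muhat_k$ whose domain is as large as possible. The \emph{maximum overlap estimator} returns a matching for which $\tG_1\wedge_\mu\tG_2$ has the most edges.

For a graph $J$, let $\core_k(J)$ be the union of all node sets that induce minimum degree at least $k$. It is itself such a set. It is what remains after nodes of current degree less than $k$ are deleted one at a time for as long as possible.

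\subsection{Recovery objectives}

Let $\ov(\mu,\pistar)$ count the nodes $i\in\dom(\mu)$ with $\mu(i)=\pistar(i)$. An estimator with output $\mu$ is \emph{precise} if whp $\mu$ agrees with $\pistar$ on all of $\dom(\mu)$. It achieves \emph{$\alpha$-recovery} if whp $\ov(\mu,\pistar)\ge\alpha n$. It achieves \emph{almost $\alpha$-recovery} if, for each $\eps>0$, whp $\ov(\mu,\pistar)\ge(\alpha-\eps)n$.

\section{Main Results}

Put
\[
\B_2'=(\pistar)^{-1}(\B_2),\qquad \U=[n]\setminus(\B_1\cup\B_2'),\qquad \alpha^*=1-\gamma+\lambda(1-\lambda)\gamma^2 .
\]
Thus $\U$ consists of the nodes that are uncorrupted in both graphs.

\subsection{Results on the \texorpdfstring{$\WCG$}{WCG} Model}

The first statement describes the limits that apply to all estimators.

\begin{theorem}[{\cite[Theorem 1]{AH}}]\label{thm:converse}
Consider any estimator in the $\WCG$ model, with output $\mu$.
\begin{enumerate}
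\item[(i)] If it is precise, then whp $\dom(\mu)\subseteq\U$.
\item[(ii)] If it achieves almost $\alpha$-recovery, then $\alpha\le\alpha^*$.
\item[(iii)] Suppose $p=C\log(n)/n$, $\lambda\in\{0,1\}$ and $\alpha^*>0$. If it is precise and achieves $\alpha^*$-recovery, then $Cs^2\alpha^*\ge1$.
\end{enumerate}
\end{theorem}

The main theorem says that the $k$-core estimator attains these limits.

\begin{theorem}[{\cite[Theorem 2]{AH}}]\label{thm:main}
Consider the $\WCG$ model with $p=C\log(n)/n$ for a constant $C>0$, and put $c=Cs^2\alpha^*$. Let $k=\sqrt{\log n}$, or more generally let $19\le k=o(\log n)$.
\begin{enumerate}
\item[(i)] The $k$-core estimator is precise, and whp $\dom(\muhat_k)\subseteq\U$.
\item[(ii)] If $c>1$, then whp $\dom(\muhat_k)=\U$. The estimator achieves $\alpha^*$-recovery when $\lambda\in\{0,1\}$, and almost $\alpha^*$-recovery when $\lambda\in(0,1)$.
\item[(iii)] If $c\le1$, then whp $|\U\setminus\dom(\muhat_k)|=o(n)$. The estimator achieves almost $\alpha^*$-recovery for every $\lambda\in[0,1]$.
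\end{enumerate}
\end{theorem}

The statement in~\cite{AH} takes $k=\sqrt{\log n}$ and omits $c=1$. Parts (ii) and (iii) will both follow from one estimate: for each fixed $\eps\in(0,c)$,
\begin{equation}\label{eq:missed}
|\U\setminus\dom(\muhat_k)|<n^{1-c+\eps}\qquad\text{whp.}
\end{equation}

\subsection{Results on the \texorpdfstring{$\SCG$}{SCG} Model}

\begin{theorem}[{\cite[Theorems 4 and 5]{AH}}]\label{thm:strong}
Let $\lambda\in\{0,1\}$ and $\alpha\in[0,1]$. The maximum overlap estimator achieves $\alpha$-recovery against every adversary in the $\SCG$ model if either
\begin{enumerate}
\item[(i)] $p=C\log(n)/n$ for a constant $C>0$, and $\gamma<s(1-\alpha^2)/4$; or
\item[(ii)] $p$ is constant, and $\gamma<1-\sqrt{1-s^2p(1-p)(1-\alpha^2)/2}$.
\end{enumerate}
\end{theorem}

In~\cite{AH}, part (i) requires $C$ to be sufficiently large.

\section{Proofs}\label{sec:proofs}

Theorem~\ref{thm:main} is proved here in full. Theorems~\ref{thm:converse} and~\ref{thm:strong} are proved in Appendices~\ref{apx:converse} and~\ref{apx:strong}.

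\subsection{Two lemmas on random graphs}

An \emph{embedding} of $H$ in $K$ is an injection $\varphi\colon V(H)\to V(K)$ that sends edges to edges.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $K$ be a random graph on $N$ nodes whose edges are present independently, each with probability at most $p$. Suppose $N^5p^6\to0$. Then whp, for every subgraph $H$ of $K$ with minimum degree at least $19$, the only embedding of $H$ in $K$ is the inclusion.
\end{lemma}

\begin{proof}
Suppose that an embedding $\varphi$ of such an $H$ moves exactly the nodes of a set $D$, where $|D|=d\ge1$. At least $19d/2$ edges of $H$ meet $D$. If one of them is mapped to itself, then $\varphi$ swaps its endpoints, and there are at most $d/2$ such edges. This leaves at least $9d$ edges $f$ that meet $D$ and have $\varphi(f)\ne f$.

Pick $3d$ of these edges one at a time. After picking $f$, discard whichever of $f$, $\varphi(f)$ and $\varphi^{-1}(f)$ are still available. Each step uses up at most three edges, so all $3d$ steps can be made. If $F$ is the set of picked edges, then the pairs $f$ and $\varphi(f)$, for $f\in F$, are $6d$ distinct edges of $K$.

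Since $\varphi$ fixes the nodes of $H$ outside $D$, these $6d$ pairs are determined by $D$, $\varphi|_D$ and $F$. There are at most $N^{2d}$ choices for $(D,\varphi|_D)$, and at most $\binom{dN}{3d}\le(eN/3)^{3d}\le N^{3d}$ choices for $F$. Any $6d$ distinct pairs are all edges of $K$ with probability at most $p^{6d}$. The probability of failure is therefore at most $\sum_{d\ge1}(N^5p^6)^d=o(1)$.
\end{proof}

\begin{lemma}[Peeling]\label{lem:core}
Fix $0<\eps<c$. Let $J\sim\ER(m,q)$, where $m=\Theta(n)$, $m\le n$ and $mq=(c+o(1))\log n$. If $1\le k=o(\log n)$, then whp fewer than $n^{1-c+\eps}$ nodes lie outside $\core_k(J)$.
\end{lemma}

\begin{proof}
Let $t=\lceil n^{1-c+\eps}\rceil=o(n)$. Delete nodes of current degree less than $k$ one at a time. If at least $t$ nodes are deleted, then the first $t$ form a set $S$ with fewer than $kt$ edges to its complement.

For a fixed set $S$ of size $t$, the number $Y$ of such edges is $\mathsf{Bin}(t(m-t),q)$, with mean $(c+o(1))\,t\log n$. Take $\theta\to\infty$ so slowly that $\theta k=o(\log n)$. By Markov's inequality,
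\[
\P(Y<kt)\le e^{\theta kt}\,\E e^{-\theta Y}\le\exp\bigl(\theta kt-(1-e^{-\theta})\,\E Y\bigr)=n^{-(c-o(1))t}.
\]
There are at most $(en/t)^t\le(en^{c-\eps})^t$ sets $S$. Hence at least $t$ nodes are deleted with probability at most $n^{-(\eps-o(1))t}=o(1)$.
\end{proof}

\subsection{The \texorpdfstring{$\WCG$}{WCG} Model}

Two facts are read off from the definition of the model.
\begin{enumerate}
\item[(F1)] Given $(\pistar,\B_1,\B_2)$, the vectors $\bigl(\tG_1\{i,j\},\tG_2\{\pistar(i),\pistar(j)\}\bigr)$ are independent across pairs $\{i,j\}$. If $i,j\in\U$, the coordinates are the two subsamples of the same entry of $G$. Otherwise at least one coordinate was resampled, and the two are independent $\mathsf{Bern}(ps)$ variables.
\item[(F2)] We have $|\U|=(1-\gamma)n+|\B_1\cap\B_2'|$. The last term is hypergeometric, with mean $\lambda(1-\lambda)\gamma^2n$ and variance at most $n$. So whp $\bigl||\U|-\alpha^*n\bigr|\le n^{2/3}$, by Chebyshev's inequality. If $\lambda\in\{0,1\}$, then $|\U|=\alpha^*n$ exactly.
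\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on any value of $(\pistar,\B_1,\B_2)$ with $\bigl||\U|-\alpha^*n\bigr|\le n^{2/3}$; the estimates below are uniform over such values. Let $J$ be the subgraph of $\tG_1\wedge_{\pistar}\tG_2$ induced on $\U$. By (F1), $J\sim\ER(|\U|,ps^2)$.

\medskip\noindent(i)
Take disjoint copies of $\tG_1$ and $\tG_2$, writing $j'$ for node $j$ of $\tG_2$. Identify $i$ with $\pistar(i)'$ for each $i\in\U$, merge parallel edges, and call the resulting graph $K$. It has $N\le2n$ nodes. A pair inside $\U$ can be an edge of $K$ only if it is an edge of the parent graph. Every other potential edge of $K$ is a single entry of $\tG_1$ or of $\tG_2$. By (F1), the edges of $K$ are independent, and each has probability at most $p$. Since $N^5p^6=O((\log n)^6/n)$, the conclusion of Lemma~\ref{lem:rigid} holds whp. Assume that it does, and that $n$ is large enough that $k\ge19$.

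Let $\mu$ be any $k$-core matching. Then $H=\tG_1\wedge_\mu\tG_2$ is a subgraph of $K$ with minimum degree at least $19$, and $i\mapsto\mu(i)'$ embeds $H$ in $K$. Hence $\mu(i)'=i$ for all $i\in\dom(\mu)$. By the construction of $K$, this says that $i\in\U$ and $\mu(i)=\pistar(i)$.

The $k$-core matchings are therefore exactly the restrictions of $\pistar$ to the sets that induce minimum degree at least $k$ in $J$. The largest of them is
\begin{equation}\label{eq:output}
\muhat_k=\pistar|_{\core_k(J)},
\end{equation}
which proves (i).

\medskip\noindent(ii) and (iii)
If $\alpha^*=0$, then $\U$ is empty and there is nothing to prove. Otherwise $|\U|ps^2=(c+o(1))\log n$ with $c>0$, so Lemma~\ref{lem:core} and~\eqref{eq:output} give~\eqref{eq:missed}. When $c>1$, the choice $\eps=c-1$ shows that fewer than one node of $\U$ is missed. When $c\le1$, the choice $\eps=c/2$ shows that $o(n)$ nodes are missed. Finally, $\ov(\muhat_k,\pistar)=|\dom(\muhat_k)|$ by~\eqref{eq:output}, so the recovery claims follow from (F2).
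\end{proof}

\section{Discussion}

\paragraph{Why the proof is short}
Earlier proofs bound the tail of a dependent sum attached to each candidate matching, and must track how the two graphs are correlated. Here the correlation is absorbed into $K$, so the only probability needed for part (i) is that of $6d$ given edges being present. Weak $k$-core matchings, maximal matchings and the generating function of the dependent sum all disappear. Corrupt nodes need no separate argument, because their two copies are different nodes of $K$.

\paragraph{Constants}
The constant $19$ was chosen to keep the count simple. The analysis in~\cite{RS,AH} gives precision for $k\ge13$, and~\cite{RS} allows denser graphs than the range $p=o(n^{-5/6})$ of Lemma~\ref{lem:rigid}. Neither difference matters for the theorem of~\cite{AH}, in which $k\to\infty$ and $p=C\log(n)/n$.

\section{Conclusion}

The performance of the $k$-core estimator under random node corruption follows from two properties of sparse random graphs. Subgraphs of large minimum degree cannot be moved by an embedding, and sets of the relevant size send many edges to their complement. Each property takes one union bound. The estimator itself is unchanged, so the question raised in~\cite{AH} of approaching its guarantee with an efficient algorithm is not addressed here.

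\begin{thebibliography}{99}
\bibitem{NS} A. Narayanan and V. Shmatikov, ``De-anonymizing social networks,'' \emph{IEEE Symposium on Security and Privacy}, 2009.
\bibitem{SXB} R. Singh, J. Xu and B. Berger, ``Global alignment of multiple protein interaction networks with application to functional orthology detection,'' \emph{PNAS}, vol.~105, 2008.
\bibitem{AH} T. Ameen and B. Hajek, ``Robust graph matching when nodes are corrupt,'' \emph{ICML}, PMLR 235, pp.~1276--1305, 2024. Theorem numbers refer to arXiv:2310.18543, October 2023.
\bibitem{PG} P. Pedarsani and M. Grossglauser, ``On the privacy of anonymized networks,'' \emph{KDD}, 2011.
\bibitem{CK} D. Cullina and N. Kiyavash, ``Improved achievability and converse bounds for Erd\H{o}s--R\'enyi graph matching,'' arXiv:1602.01042, 2016.
\bibitem{CKMP} D. Cullina, N. Kiyavash, P. Mittal and H. V. Poor, ``Partial recovery of Erd\H{o}s--R\'enyi graph alignment via $k$-core alignment,'' arXiv:1809.03553, 2018.
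\bibitem{WXY} Y. Wu, J. Xu and S. H. Yu, ``Settling the sharp reconstruction thresholds of random graph matching,'' arXiv:2102.00082, 2021.
\bibitem{HSY} D. Huang, X. Song and P. Yang, ``Information-theoretic thresholds for the alignments of partially correlated graphs,'' arXiv:2406.05428, 2024.
\bibitem{GRS} J. Gaudio, M. Z. R\'acz and A. Sridhar, ``Exact community recovery in correlated stochastic block models,'' arXiv:2203.15736, 2022.
\bibitem{RS} M. Z. R\'acz and A. Sridhar, ``Matching correlated inhomogeneous random graphs using the $k$-core estimator,'' arXiv:2302.05407, 2023.
\bibitem{V} L. Vassaux, ``Graph alignment in sparse inhomogeneous models via self-overlap,'' arXiv:2607.14948, 2026.
\bibitem{ER63} P. Erd\H{o}s and A. R\'enyi, ``Asymmetric graphs,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~14, 1963.
\bibitem{LLS} C. Lee, P.-S. Loh and B. Sudakov, ``Self-similarity of graphs,'' arXiv:1201.0924, 2012.
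\bibitem{AH2} T. Ameen and B. Hajek, ``Aligning multiple inhomogeneous random graphs: Fundamental limits of exact recovery,'' arXiv:2405.12293, 2024.
\bibitem{L} T. {\L}uczak, ``Size and connectivity of the $k$-core of a random graph,'' \emph{Discrete Mathematics}, vol.~91, 1991.
\bibitem{ER60} P. Erd\H{o}s and A. R\'enyi, ``On the evolution of random graphs,'' \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, vol.~5, 1960.
\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' \emph{Surveys in Combinatorics}, 1989.
\end{thebibliography}

\appendix

\section{The Converse for the \texorpdfstring{$\WCG$}{WCG} Model}\label{apx:converse}

Parts (i) and (ii) use the symmetry argument of~\cite{AH}. Part (iii) uses the isolated-node argument of~\cite{CK}.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(i) and (ii) Both are trivial if $\gamma=0$. Otherwise $\B=[n]\setminus\U$ has at least $\gamma n/2$ nodes. By (F1), the conditional law of the observed graphs depends only on $\U$ and $\pistar|_\U$. Also, $\pistar$ is uniform and independent of $\U$. So, given $\U$, $\pistar|_\U$ and the graphs, $\pistar|_\B$ is a uniform bijection onto $[n]\setminus\pistar(\U)$. Each node of $\B\cap\dom(\mu)$ is thus matched correctly with conditional probability at most $1/|\B|$.

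Applying this to the smallest such node, the probability that $\dom(\mu)$ meets $\B$ and $\mu$ has no error is at most $2/(\gamma n)$. This gives (i). Summing over the nodes, the expected number of correct matches in $\B$ is at most $1$. Markov's inequality and (F2) give (ii).

\medskip\noindent(iii)
By (i) and (F2), the hypotheses force $\mu=\pistar|_\U$ whp. Condition on $\U$, $\pistar(\U)$ and the graphs. Let $a$ and $b$ count the edges of $\tG_1$ inside $\U$ and of $\tG_2$ inside $\pistar(\U)$. Consider a bijection $\sigma\colon\U\to\pistar(\U)$ whose intersection graph has $x$ edges. The posterior probability that $\pistar|_\U=\sigma$ is proportional to
\[
(ps^2)^{x}\,\bigl(ps(1-s)\bigr)^{a+b-2x}\,(1-2ps+ps^2)^{\binom{|\U|}{2}-a-b+x},
\]
with $0^0=1$. This is nondecreasing in $x$, because $ps^2(1-2ps+ps^2)-p^2s^2(1-s)^2=ps^2(1-p)\ge0$.

If the intersection graph has two isolated nodes, then exchanging their images does not decrease $x$, so $\sigma$ has posterior probability at most $1/2$. Hence, with $J$ as in the proof of Theorem~\ref{thm:main},
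\[
\P(\mu=\pistar|_\U)\le\tfrac12+\P(J\text{ has fewer than two isolated nodes}).
\]
For fixed $\delta>0$ and $mq\le(1-\delta)\log m$, the number of isolated nodes in $\ER(m,q)$ tends to infinity in probability~\cite{ER60}. If $Cs^2\alpha^*<1$, this applies to $J$, and the right side is $1/2+o(1)$. This is a contradiction.
\end{proof}

\section{Proofs for the \texorpdfstring{$\SCG$}{SCG} Model}\label{apx:strong}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
By symmetry, take $\lambda=1$ and $\pistar=\id$. Let $X(\pi)$ and $\tX(\pi)$ count the edges of $G_1\wedge_\pi G_2$ and of $\tG_1\wedge_\pi G_2$. Any matching extends to a permutation with at most one additional fixed point, and extending does not decrease $\tX$. So it suffices to show that whp $\tX(\id)>\tX(\pi)$ for all adversaries and all permutations $\pi$ with at most $\alpha n+1$ fixed points. Put $\beta=2\gamma-\gamma^2$.

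\medskip\noindent(i)
If some permutation maps $6n$ edges of the parent graph $G$ to other edges of $G$, then the greedy choice in Lemma~\ref{lem:rigid} yields $2n$ edges that, together with their images, are $4n$ distinct edges. The probability of this is at most
\[
n!\binom{\binom n2}{2n}p^{4n}\le(n^3p^4)^n=o(1).
\]
Also, a permutation swaps the endpoints of at most $n/2$ edges. So whp, for every $\pi$, all but $7n$ edges of $G_1\wedge_\pi G_2$ are edges of $I=G_1\wedge_\id G_2$ between fixed points of $\pi$.

For fixed $\delta\in(0,1)$, a binomial variable with mean at most $n^2p$ deviates from its mean by more than $\delta n^2p$ with probability at most $2\exp(-\delta^2n^2p/3)=o(2^{-n})$. So whp every node set $S$ spans $ps^2|S|^2/2+o(n^2p)$ edges of $I$ and $ps|S|^2/2+o(n^2p)$ edges of $G_2$.

Now $\tX(\id)$ is at least the number of edges of $I$ that avoid $\B_1$. On the other hand, $\tX(\pi)$ is at most $X(\pi)$ plus the number of edges of $G_2$ that meet $\pi(\B_1)$. Since $7n=o(n^2p)$,
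\[
\tX(\id)-\tX(\pi)\ge\frac{n^2ps}{2}\bigl(s(1-\beta)-s\alpha^2-\beta-o(1)\bigr).
\]
This is positive because $(1+s)\beta\le4\gamma<s(1-\alpha^2)$.

\medskip\noindent(ii)
The count $X(\pi)$ is a function of the $\binom n2$ independent vectors $(G_1\{i,j\},G_2\{i,j\})$, and changing one vector changes it by at most $2$. The bounded differences inequality~\cite{McD} gives
\[
\P\bigl(|X(\pi)-\E X(\pi)|>u\bigr)\le2\exp(-u^2/n^2).
\]
Taking $u=n^{7/4}$ and summing over the $n!$ permutations, whp every $X(\pi)$ is within $o(n^2)$ of its mean.

A pair contributes $ps^2$ to $\E X(\pi)$ if $\pi$ maps it to itself, and $p^2s^2$ otherwise. For the permutations in question, at most $\alpha^2n^2/2+O(n)$ pairs are mapped to themselves. The adversary rewrites at most $\beta n^2/2$ pairs, so it changes each count by at most that amount. Therefore
\[
\tX(\id)-\tX(\pi)\ge\frac{n^2}{2}\bigl(s^2p(1-p)(1-\alpha^2)-2\beta-o(1)\bigr).
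\]
The hypothesis on $\gamma$ is equivalent to $2\beta<s^2p(1-p)(1-\alpha^2)$, so this is positive.
\end{proof}

\end{document}
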